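\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Homogeneous Hermitian manifolds with holomorphic Chern torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Zheng proved that a complete Hermitian manifold with parallel Chern torsion and curvature is covered by the product of a complex Lie group and a Hermitian symmetric space. We obtain the splitting, with a homogeneous K\"ahler second factor, without assuming either tensor to be parallel. It suffices that the torsion is holomorphic and that some Hermitian Ambrose-Singer connection differs from the Chern connection by a trace free tensor. This determines the universal covers of all compact locally homogeneous Chern K\"ahler-like manifolds. The trace condition can be dropped exactly in complex dimensions $n\le 3$: we construct homogeneous counterexamples for every $n\ge4$. We also give a necessary and sufficient condition for the splitting of an arbitrary simply-connected homogeneous Hermitian manifold.
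\end{abstract}

\subjclass[2020]{53C55 (primary), 53C30, 53C05 (secondary)}
\keywords{Chern connection, Ambrose-Singer connection, K\"ahler-like metric, homogeneous Hermitian manifold}

\maketitle
\tableofcontents

\section{Introduction and main results}

A connection is called \emph{Ambrose-Singer} if its torsion and curvature are parallel. By the work of Ambrose and Singer \cite{AS} and of Sekigawa \cite{Se}, a complete simply-connected Hermitian manifold is homogeneous exactly when it carries a Hermitian connection of this kind. Let $\nabla$ be the Chern connection, with torsion $T$ and curvature $R$. The case in which $\nabla$ itself is Ambrose-Singer was settled by Ni and Zheng \cite{NZ2}, after their work \cite{NZ1} in low dimensions.

\begin{theorem}[Ni-Zheng]\label{thm:NZ}
If a complete Hermitian manifold satisfies $\nabla T=0$ and $\nabla R=0$, then its universal cover is the product of a complex Lie group and a Hermitian symmetric space.
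\end{theorem}

These manifolds are locally homogeneous, and their torsion is a holomorphic tensor. The latter condition says that $R$ has the K\"ahler symmetries, that is, the metric is \emph{Chern K\"ahler-like} in the sense of Yang and Zheng \cite{YZ}. In this paper we study how far these two properties alone force a product structure.

We say that a simply-connected Hermitian manifold \emph{splits} if it is holomorphically isometric to $L\times N$, where $L$ is a complex Lie group with a left-invariant Hermitian metric and $N$ is a homogeneous K\"ahler manifold. Either factor may be a point. The structure of $N$ is known from the theorem of Dorfmeister and Nakajima, recalled in \S2. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a complete Chern K\"ahler-like manifold which admits a Hermitian Ambrose-Singer connection $D$. Assume that either
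\begin{enumerate}
\item[(i)] $S=\nabla-D$ is trace free, that is, $\sum_a S_{\varepsilon_a}\varepsilon_a=0$ for a real orthonormal frame $\{\varepsilon_a\}$, or
\item[(ii)] $n\le3$.
\end{enumerate}
Then $\nabla T=0$ and the universal cover of $M$ splits.
\end{theorem}

Theorem \ref{thm:NZ} is the case $S=0$, where $\nabla R=0$ makes $N$ symmetric. In the compact case no assumption on $D$ is needed.

\begin{corollary}\label{cor:compact}
A compact locally homogeneous Hermitian manifold is Chern K\"ahler-like if and only if its universal cover splits. The same holds for homogeneous Hermitian spaces of unimodular Lie groups. A left-invariant Chern K\"ahler-like structure on a unimodular Lie group is Chern flat.
\end{corollary}

The last assertion was proved for nilpotent groups by Zhao and Zheng \cite{ZZ}; see \cite{AOUV} for results on solvmanifolds of real dimension six. We deduce Theorem \ref{thm:main} from a criterion which needs no assumption on the group or the dimension. Let $\rho$ be the first Chern Ricci form.

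\begin{theorem}\label{thm:criterion}
For a simply-connected homogeneous Hermitian manifold $M$ the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ splits;
\item[(b)] $\nabla T=0$;
\item[(c)] $T$ is holomorphic and takes its values in the kernel of $\rho$.
\end{enumerate}
\end{theorem}

The substance of this theorem is the implication (c)$\Rightarrow$(b). Ni \cite{Ni} recently found the local normal form of all metrics with $\nabla T=0$. He showed that they need not be products, and that they are K\"ahler on compact complex homogeneous spaces with finite fundamental group. The implication (b)$\Rightarrow$(a) is a short consequence of his analysis and of that in \cite{NZ1,NZ2}.

It is natural to ask whether (i) and (ii) can both be omitted from Theorem \ref{thm:main}. They cannot, and the bound in (ii) is optimal.

\begin{theorem}\label{thm:example}
For every $n\ge4$ there is a simply-connected homogeneous Chern K\"ahler-like manifold $M^n$ such that $T:\Lambda^2T^{1,0}M\to T^{1,0}M$ is surjective and $\rho\neq0$. In particular $M$ does not split. Its torsion does not satisfy the Jacobi identity.
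\end{theorem}

Lin and Ren \cite{LR} proved that the torsion of a \emph{compact} Chern K\"ahler-like manifold is a Lie bracket. By Theorem \ref{thm:example}, homogeneity cannot replace compactness in their result. We do not classify the homogeneous examples that fail to split; see Question \ref{q}.

The proof of Theorem \ref{thm:NZ} rests on holonomy, which is not known in advance to preserve $T$ or $R$ under our assumptions. We work instead with invariant foliations. After the preliminaries in \S2, we prove a semi-negativity lemma for such foliations in \S3. Theorem \ref{thm:criterion} is proved in \S4 by studying the top eigenspace of the Ricci tensor. We verify (c) under assumption (i) in \S5 and under (ii) in \S6. The examples are constructed in the appendix.

\section{Preliminaries}

Put $V=T^{1,0}M$. Capital letters $X,Y,Z,U$ denote vectors of type $(1,0)$, $\la X,Y\ra=g(X,\bar Y)$, and $\{e_i\}$ is a unitary frame. We omit the factor $\sqrt{-1}$ and identify Hermitian forms with $(1,1)$-forms. Thus $\rho=\tr R=-\partial\bar\partial\log\det g$. The first Bianchi identity gives
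$$R(X,\bar Z)Y-R(Y,\bar Z)X=-(\nabla_{\bar Z}T)(X,Y).$$

\emph{In \S\S2--6, $M=G/H$ is simply-connected, $G$ is a connected Lie group acting by holomorphic isometries, and $T$ is holomorphic.} The word invariant refers to $G$. The endomorphism $\Ric=\sum R(e_i,\bar e_i)$ then represents $\rho$. We write $W\subset V$ for the span of the image of $T$.

With $\mathfrak S$ the cyclic sum over $X,Y,Z$, we have
\begin{align}
&\mathfrak S\,(\nabla_XT)(Y,Z)=-\mathfrak S\,T(T(X,Y),Z),\label{eq:B1}\\
&\mathfrak S\,R(T(X,Y),\cdot\,)Z=0.\label{eq:B2}
\end{align}
Here \eqref{eq:B1} is the $(3,0)$-part of the first Bianchi identity. For commuting fields it reads $\mathfrak S\,\nabla_X(T(Y,Z))=0$. Equation \eqref{eq:B2}, which appears in \cite{LR}, is the cyclic sum of the second Bianchi identity
\begin{equation}\label{eq:B3}
(\nabla_XR)(Y,\cdot\,)Z-(\nabla_YR)(X,\cdot\,)Z=-R(T(X,Y),\cdot\,)Z.
\end{equation}
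For any $2$-form $\gamma$ and vectors of any type,
\begin{equation}\label{eq:d}
d\gamma(x,y,z)=\mathfrak S\{(\nabla_x\gamma)(y,z)+\gamma(T(x,y),z)\}.
\end{equation}
A holomorphic section $s$ of constant length, in a Hermitian bundle with curvature $\Theta$, satisfies the Bochner formula
\begin{equation}\label{eq:Bo}
|\nabla_Xs|^2=\la\Theta(X,\bar X)s,s\ra .
\end{equation}

Fix $p\in M$. Let $\mathfrak d\subset\mathfrak{gl}(V_p)$ be the linear isotropy algebra of the complex Lie algebra of holomorphic vector fields generated by the action of $G$. The group $H$ is connected. Moreover, on invariant tensors $\nabla_{\bar X}$ equals the algebraic operator $\nabla_\xi-\mathcal L_\xi\in\mathfrak d$, where $\xi\in\mathfrak g_\C$ has value $\bar X$ at $p$. Hence a tensor (or subspace) at $p$ extends to an invariant holomorphic tensor (or subbundle) exactly when $\mathfrak d$ annihilates (or preserves) it. In particular \emph{$\mathfrak d$ consists of derivations of the algebra $(V_p,T)$}.

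For an invariant subbundle $E\subset V$, let $R^E$ be the curvature of the induced connection and put $\rho_E=\tr R^E$. This is a closed invariant $2$-form. If $E$ is holomorphic, we put $\II_XU=(\nabla_XU)^\perp$ for $U\in E$, and then
\begin{equation}\label{eq:Gauss}
\la R^E(X,\bar Y)U,U'\ra=\la R(X,\bar Y)U,U'\ra-\la \II_XU,\II_YU'\ra .
\end{equation}
We often use that invariant metrics on a homogeneous line bundle are proportional.

By a \emph{foliation} we mean an invariant subbundle $E\subset V$, not necessarily holomorphic, with $E\oplus\bar E$ involutive. A subbundle is an \emph{ideal} if $T(V,E)\subset E$. The leaves of an ideal foliation are homogeneous and have torsion $T|_E$, so their universal covers satisfy our standing assumptions. Invariant objects on a leaf extend to invariant objects on $M$.

We use two known theorems.

\begin{theorem}[Dorfmeister-Nakajima \cite{DN}]\label{thm:DN}
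A homogeneous K\"ahler manifold is a holomorphic fiber bundle over a homogeneous bounded domain. The fiber, with the induced metric, is the product of a flat homogeneous K\"ahler manifold and a compact simply-connected one, that is, a flag manifold.
\end{theorem}

\begin{theorem}[Alekseevski\u\i-Kimel'fel'd \cite{AK}, Spiro \cite{Sp}]\label{thm:AK}
A locally homogeneous Ricci flat Riemannian manifold is flat.
\end{theorem}

The holonomy argument in the next proof follows \cite{NZ1,Ni}.

\begin{proposition}\label{prop:parallel}
If $\Ric$, acting as a derivation, annihilates $T$, then $\nabla T=0$. If $\nabla T=0$, then $M$ splits, and the splitting can be taken invariant. If $\rho=0$, then $M$ is a complex Lie group.
\end{proposition}

\begin{proof}
The first assertion is the trace of \eqref{eq:Bo}. Let $\nabla T=0$. Decompose $V=V_0\oplus V_1\oplus\dots\oplus V_s$ under the holonomy group, with $V_0$ trivial and the other summands irreducible and nontrivial. Since $R(X,\cdot)Y$ is symmetric in $X,Y$, we have $R=\sum_{a\ge1}R_a$ with $R_a\ne0$ supported on $V_a$. So the holonomy algebra is a sum of ideals acting separately on the $V_a$, and each $V_a$ is $G$-invariant. The only possible components of $T$ are
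$$\Lambda^2V_0\to V_0,\qquad V_0\otimes V_a\to V_a,\qquad \Lambda^2V_a\to V_a,\qquad\Lambda^2V_a\to V_0\qquad(a\ge1).$$

By Schur's lemma the second has the form $\alpha_a(X)Y$. Then \eqref{eq:B3} gives $\nabla_XR_a=-\alpha_a(X)R_a$ for $X\in V_0$. As $|R_a|$ is constant, $\alpha_a=0$.

The third component is now a Lie bracket by \eqref{eq:B1}. If it is nonzero, it is semisimple by irreducibility. With $\kappa$ its Killing form, $\kappa(R(X,\bar Z)Y,U)$ is symmetric in $X,Y$ and skew in $Y,U$. Hence it vanishes, which contradicts $R_a\ne0$.

If the fourth component is nonzero, then $V_a$ has a parallel symplectic form, so $R_a$ is Ricci flat. The parallel ideal $V_a^\perp$ is a Riemannian foliation. Its local leaf spaces are locally homogeneous and K\"ahler, with curvature $R_a$. This contradicts Theorem \ref{thm:AK}.

Thus $T$ is supported on $V_0$, and $V_0$ is parallel for the Levi-Civita connection too. By de Rham's theorem $M=L\times N$ with $N$ K\"ahler. The complete manifold $L$ has a holomorphic unitary frame with constant structure functions, so it is a complex Lie group. If $\rho=0$, then $N$ is flat by Theorem \ref{thm:AK}.
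\end{proof}

\begin{lemma}\label{lem:Liouville}
Let $s$ be a bounded section of a flat unitary bundle over a connected complex Lie group with a left-invariant Hermitian metric. If $\bar\partial s$ or $\partial\bar\partial s$ is parallel, then $s$ is parallel.
\end{lemma}

\begin{proof}
On each curve $\zeta\mapsto q\exp(\zeta X)$, $\zeta\in\C$, the components of $s$ in a parallel frame are bounded and have constant Laplacian. So they are constant.
\end{proof}

\begin{lemma}\label{lem:curves}
There is no holomorphic map $f:\mathbb P^1\to M$ with $f^*\rho<0$. There is no holomorphic map $f:\C\to M$ with bounded derivative and $\rho(f',\bar f')\le-\epsilon<0$.
\end{lemma}

\begin{proof}
Choose $n$ elements of $\mathfrak g$ whose $(1,0)$-parts $\xi_i$ are independent at $f(0)$, and put $u=\log|\xi_1\wedge\dots\wedge\xi_n|^2\circ f$. Then $\partial\bar\partial u\ge-f^*\rho$ as currents, which is impossible on $\mathbb P^1$. On $\C$, the mean of $u$ over $|\zeta|=r$ is at least $u(0)+\epsilon r^2$. But Killing fields on a homogeneous space grow at most exponentially with the distance, so $u\le C(1+|\zeta|)$.
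\end{proof}

\section{Foliations with Ricci flat leaves}

Let $E$ be a holomorphic ideal foliation. Take holomorphic coordinates $(w^\alpha,t^j)$ with $E$ spanned by the $\partial_\alpha=\partial/\partial w^\alpha$. Let $u$ be the logarithm of the determinant of the quotient metric of $V/E$ in the frame $\partial/\partial t^j$. Then
\begin{equation}\label{eq:u}
\rho=\rho_E-\partial\bar\partial u,\qquad h(U):=Uu=\tr_{E^\perp}\nabla U\quad(U\in E).
\end{equation}
The second formula holds because $\nabla_\alpha\partial_j\equiv\nabla_j\partial_\alpha$ modulo $E$. It shows that $h$ is an invariant section of $E^*$. Formula \eqref{eq:rel} below is a K\"ahler-like version of a familiar formula for relative canonical bundles; compare \cite{Sch}.

\begin{lemma}\label{lem:neg}
Let $E$ be a holomorphic ideal foliation with Chern Ricci flat leaves.
\begin{enumerate}
\item $\rho_E\le0$ and $\rho_E(E,\cdot)=0$.
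\item If $\rho_E=0$ and $T(E,E)$ lies in a $\nabla$-parallel subbundle of $E$, then $E$ is parallel and flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\gamma=-\rho_E=\partial\bar\partial\log\det(g_{\alpha\bar\beta})$. Suppose that its least eigenvalue $-\lambda$ is negative. Then $s=g+\gamma/\lambda$ is semi-positive and degenerate, and it agrees with $g$ on $E$. Choose the coordinates so that, at $p$, we have $g_{\alpha\bar\beta}=\delta_{\alpha\beta}$ and $\partial_t=\partial/\partial t^1$ lies in $\ker s$. Recall that
$$R_{i\bar jk\bar l}=-g_{k\bar l,i\bar j}+\la\nabla_i\partial_k,\nabla_j\partial_l\ra .$$
From $R_{t\bar t\alpha\bar\alpha}=R_{\alpha\bar\alpha t\bar t}$ and $(\nabla_t\partial_\alpha)^\perp=(\nabla_\alpha\partial_t)^\perp$ we get, at $p$,
\begin{equation}\label{eq:rel}
\gamma_{t\bar t}=\sum g_{\alpha\bar\alpha,t\bar t}-\sum|g_{\alpha\bar\beta,t}|^2=\sum g_{t\bar t,\alpha\bar\alpha}-\sum|g_{t\bar\beta,\alpha}|^2 .
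\end{equation}
Since $\gamma$ is closed and $\gamma_{\alpha\bar\beta}\equiv0$, we may replace $g$ by $s$ in the last expression. The function $s_{t\bar t}-\sum s_{t\bar\beta}g^{\bar\beta\alpha}s_{\alpha\bar t}$ is nonnegative, and it vanishes at $p$ together with $s_{t\bar\beta}$. Its Laplacian along the leaf at $p$ gives
$$0\le\sum s_{t\bar t,\alpha\bar\alpha}-\sum|s_{t\bar\beta,\alpha}|^2-\sum|s_{t\bar\beta,\bar\alpha}|^2\le\gamma_{t\bar t}=-\lambda g_{t\bar t},$$
a contradiction. So $\rho_E\le0$. As $\rho_E$ vanishes on $E\times\bar E$, its kernel contains $E$.

(2) The leaves are Chern flat by Proposition \ref{prop:parallel}. Let $\{e_\alpha\}$ be a parallel unitary frame on a leaf and put $\Delta=\sum e_\alpha\bar e_\alpha$. By \eqref{eq:u}, $h$ vanishes on $T(E,E)$, so $e_\alpha e_\beta u=e_\beta e_\alpha u$. Since $|h|^2$ and $\Delta u$ are constant,
$$0=\Delta|h|^2=\sum|e_\beta e_\alpha u|^2+\sum|\bar e_\beta e_\alpha u|^2 .$$
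Hence $\tr_E\Ric=-\Delta u=0$. The double trace of \eqref{eq:Gauss} now gives $\II=0$, so $E$ is parallel. For $X\perp E$ and $U\in E$ we have $R(X,\cdot)U=R(U,\cdot)X\in E\cap E^\perp=0$. Since the leaves are flat, so is $E$.
\end{proof}

\section{The splitting criterion}

In this section we assume $\rho(W,\cdot)=0$. Let $\lambda$ be the largest eigenvalue of $\Ric$, let $E$ be its eigenbundle, and put $\sigma=\lambda g-\rho\ge0$. We also assume $\lambda\ge0$, which is automatic if $T\ne0$. The second half of the next proof uses the curvature formula for Monge-Amp\`ere foliations; see \cite{Bu}.

\begin{lemma}\label{lem:top}
$E$ is a holomorphic ideal foliation, $\sigma$ descends to its local leaf spaces, and its leaves have Ricci form $\lambda g$. If $\lambda>0$, then $T(E,\cdot)=0$.
\end{lemma}

\begin{proof}
Let $\lambda>0$. By \eqref{eq:d}, the invariant metrics $g_t=g-t\rho$, $0\le t<1/\lambda$, all have torsion $T$. They all have Ricci form $\rho$. If $\Ric e_i=\rho_ie_i$, then
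$$|T|_t^2=\sum_{i,j}\frac{|T(e_i,e_j)|^2}{(1-t\rho_i)(1-t\rho_j)},$$
and the trace of \eqref{eq:Bo} for $g_t$ reads $|\nabla^tT|^2_t=-\frac d{dt}|T|_t^2$. So $|T|_t$ stays bounded as $t\to1/\lambda$, and $T(E,\cdot)=0$. If $\lambda=0$, then $W\subset E$. In both cases $E$ is an ideal.

We have $d\sigma(X,Y,\bar Z)=\sigma(T(X,Y),\bar Z)$, so $\iota_U\sigma=\iota_Ud\sigma=0$ for $U\in E$. Hence $E$ is a foliation and $\sigma$ descends to a symplectic form on the local leaf space. Along a leaf, the subspaces $\bar V/\bar E$ define a map $\phi$ to the Siegel space of compatible complex structures on a fixed symplectic vector space. This map is holomorphic because $[\bar V,\bar V]\subset\bar V$. The normal bundle $V/E$ is the pullback of the dual Hodge bundle. So its determinant has curvature $-\phi^*g_0$, where $g_0$ is a multiple of the Siegel metric, and the leaf has Ricci form $\lambda g+\phi^*g_0$.

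The length of $d\phi$ is constant, and $g_0$ has nonpositive bisectional curvature. The trace of \eqref{eq:Bo} gives $|\nabla d\phi|^2\le-|\phi^*g_0|^2$. Thus $\phi$ is constant, and the complex structure descends to the leaf space.
\end{proof}

\begin{proposition}\label{prop:flag}
Let $\lambda>0$, and assume Theorem \ref{thm:criterion} in dimensions less than $n$. Then $T(Y,\cdot)=0$ for all $Y\perp\ker\rho$.
\end{proposition}

\begin{proof}
The leaves of $E$ are homogeneous and K\"ahler-Einstein with positive constant, so they are copies of a flag manifold $F$. The leaf space $(\hat M,\sigma)$ is simply-connected and homogeneous. Its torsion is the projection of $T$, and its Ricci form is $\hat\rho=\rho-\rho_E$.

Let $X,Y,Z$ be projectable holomorphic fields and put $w=T(Y,Z)$. Then $w$ is projectable, and $\la w,X\ra=\sigma(w,\bar X)/\lambda$ is constant along the leaves. For holomorphic $U$ in $E$ it follows that $\nabla_Uw=0$, so $\nabla_wU=[w,U]\in E$. Also $R(w,\cdot)U=0$ by \eqref{eq:B2}. Now \eqref{eq:Gauss} gives $\rho_E(W,\cdot)=0$. So $\hat M$ satisfies (c), and it has an invariant splitting $\hat M=L\times N$.

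By the Fischer-Grauert theorem, $M\to\hat M$ is a holomorphic bundle with semisimple structure group $\operatorname{Aut}^0(F)$. The metrics of the fibers reduce this group to a maximal compact subgroup. Let $\Omega$ be the curvature of the resulting Chern connection. It is a $(1,1)$-form with values in the bundle $\mathfrak a$ of holomorphic vector fields on the fibers. The line bundle $\det E$ is associated with $K_F^{-1}$. So for horizontal lifts $\tilde X,\tilde Y$ we have $\rho_E(\tilde X,\bar E)=0$, and $\rho_E(\tilde X,\bar{\tilde Y})$ is, up to sign, the divergence of the vector field $\Omega(X,\bar Y)$. Since $F$ has positive Ricci form, a holomorphic field on $F$ is determined by its divergence. Hence $\Omega$ vanishes on the projection of $W$.

We claim that $\Omega(TL,\cdot)=0$. We use the following remark twice. \emph{A solvable subalgebra of $\operatorname{aut}(F)$ normalized by a transitive group is zero.} Indeed, its zero set is invariant, and it is nonempty by Borel's fixed point theorem.

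First restrict the bundle to a slice $L\times\{o\}$. The projection of $W$ is tangent to the cosets of the closed simply-connected subgroup $[L,L]$. So the bundle and its connection descend to $\C^k=L/[L,L]$, together with the action of the stabilizer $G_o$ of the slice. A Levi subgroup of $G_o$ acts on $\C^k$ through a compact group and fixes a point. Hence the radical of $G_o$, with Lie algebra $\mathfrak r$, is transitive on $\C^k$. For $q\in\C^k$ consider the elements $x+\sqrt{-1}y\in\mathfrak r_\C$ with $y=Jx$ at $q$. Their $(1,0)$-parts restrict to a solvable algebra of vector fields on the fiber over $q$. By the remark, $y=Jx$ along this whole fiber. So the orbits of the radical are locally holomorphic sections. They trivialize the bundle locally, holomorphically and isometrically on the fibers. Thus $\Omega$ vanishes on the slices.

Now let $U,U'$ be left-invariant fields on $L$, let $X,Y$ be local holomorphic fields on $N$, and put $s=\Omega(U,\bar X)$. By the Bianchi identity $s$ is holomorphic on each slice, and then so is $\nabla_{\bar Y}s$. Both are bounded on a slice, because $\Omega$ and $\nabla\Omega$ are invariant. So both are parallel along the slices by Lemma \ref{lem:Liouville}. Therefore
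$$[\Omega(U',\bar Y),s]=[\nabla_{U'},\nabla_{\bar Y}]s=0 .$$
The values $\Omega(U,\bar X)$ thus span an invariant abelian subalgebra of $\mathfrak a$, which is zero by the remark. This proves the claim.

For $U\in TL$ we conclude that $\tilde U\in\ker\rho$, and hence $\lambda g(\tilde U,\cdot)=\sigma(\tilde U,\cdot)$. If $Y\perp\ker\rho$, then $Y$ projects into $TN$, and so $T(Y,\cdot)$ takes values in $E\cap W=0$.
\end{proof}

We turn to the case $\lambda=0$, $E=\ker\rho\ne V$. The leaves are Chern flat by Lemma \ref{lem:top} and Proposition \ref{prop:parallel}. The pullback of $\rho$ to $G$ is $d\psi$, where $\psi$ is the left-invariant form given by the connection of $\det V$. The stabilizer of a leaf is the identity component of the coadjoint stabilizer of $\psi$, so it is closed; this is the fibration of Hano and Kobayashi \cite{HK}. Thus the leaf space $(B,\sigma)$ is a homogeneous K\"ahler manifold. We identify $T^{1,0}B$ with $E^\perp$, and for $X\in E^\perp$ and $U,U'\in E$ we put
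$$b_X(U,U')=\la\II_UU',X\ra,\qquad \varphi_XU=T(X,U).$$
The form $b_X$ is symmetric. For K\"ahler $M$, the first assertion below is due to Nakajima \cite{Na}.

\begin{lemma}\label{lem:descent}
$B$ is a homogeneous bounded domain. The metric $g|_{E^\perp}$, the Hermitian holomorphic bundle $E$, and the tensors $b$, $\varphi$ and $T|_{\Lambda^2E^\perp}$ descend to $B$. The last two are holomorphic there. With $\{e_\alpha\}$ a unitary frame of $E$,
\begin{align}
\la R^E(X,\bar X)U,U'\ra&=-\sum b_X(U,e_\alpha)\overline{b_X(U',e_\alpha)},\label{eq:curvE}\\
(\nabla_X\II)_UU'&=-\II_{\varphi_XU}U'.\label{eq:Cod}
\end{align}
In particular $b_Y(\varphi_X\cdot,\cdot)$ is symmetric for all $X,Y$.
\end{lemma}

\begin{proof}
Let $X,Y$ be the lifts to $E^\perp$ of local holomorphic fields on $B$. They are bounded along a leaf, and $\nabla_UX=\II_XU$. The Gauss and Codazzi equations, together with the symmetries of $R$, give
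\begin{align}
\la R^E(U,\bar X)U',U''\ra&=-(\nabla_{\bar U''}b_X)(U,U'),\label{eq:m1}\\
\la R^E(X,\bar Y)U,U'\ra&=-\partial\bar\partial\la X,Y\ra(U,\bar U')-\sum b_Y(U,e_\alpha)\overline{b_X(U',e_\alpha)}.\label{eq:m2}
\end{align}
For \eqref{eq:m1} one compares $\la R(U,\bar X)U',U''\ra$ with $\la R(U,\bar U'')U',X\ra$. For \eqref{eq:m2} one compares $\la R(X,\bar Y)U,U'\ra$ with $\la R(U,\bar U')X,Y\ra$. In each case the terms containing $\II_X$ cancel.

We apply Lemma \ref{lem:Liouville} repeatedly on the universal cover of a leaf. Since $R^E$ vanishes on the leaves, its Bianchi identity shows that $R^E(\cdot,\bar X)$ is holomorphic along them, hence parallel. By \eqref{eq:m1}, $b_X$ is parallel, and so $R^E(U,\cdot)=0$. The Bianchi identity now shows that $R^E(X,\bar Y)$ is parallel along the leaves. By \eqref{eq:m2}, $\la X,Y\ra$ is constant along them. This means that $\II_XU=\nabla_UX=0$, and hence also $\nabla_{\bar Y}X=0$.

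Next, $\nabla_{\bar U}X=-\sum\overline{b_X(U,e_\alpha)}e_\alpha$, and $T|_{\Lambda^2E}$ is parallel along the leaves. As $T$ is holomorphic, $\bar\partial\varphi_X$ is parallel along them, and hence so is $\varphi_X$. The same argument then applies to $T(X,Y)$.

Since $[X,\bar Y]=0$, a holomorphic map from $\C$ or $\mathbb P^1$ to $B$ has a horizontal holomorphic lift to the complete manifold $M$. As $\rho=-\sigma$, Lemma \ref{lem:curves} excludes both factors of the fiber in Theorem \ref{thm:DN} for $(B,\sigma)$. So $B$ is a homogeneous bounded domain. It is contractible, so the leaves are simply-connected and all the data descend. The tensors $\varphi$ and $T|_{\Lambda^2E^\perp}$ are holomorphic because $\nabla_{\bar Y}X=0$. Equation \eqref{eq:curvE} is \eqref{eq:m2}. Finally, \eqref{eq:Cod} is the $E^\perp$-component of $R(X,U)U'=0$, since $[X,U]=\nabla_XU-\varphi_XU$.
\end{proof}

We recall the following facts on a homogeneous bounded domain $B$; see \cite{GPV,Ka}. The group $\operatorname{Aut}^0(B)$ is the identity component of a real linear algebraic group, and its compact subgroups have fixed points. Let $\Sigma$ be a connected split solvable subgroup acting transitively, and let $o\in B$. Then $\Sigma$ acts simply transitively, and its Lie algebra is a normal $j$-algebra $\mathfrak s=\mathfrak c\oplus[\mathfrak s,\mathfrak s]$. The sum is orthogonal and the roots span $\mathfrak c^*$. There is a realization of $B$ as a Siegel domain, with coordinates $(z,u)$ and $o=(\sqrt{-1}z_0,0)$, and there is $\nu\in[\mathfrak s,\mathfrak s]$ with $j\nu\in\mathfrak c$, such that $\nu$ and $j\nu$ generate
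$$\tau_s(z,u)=(z+sz_0,u),\qquad\delta_s(z,u)=(e^sz,e^{s/2}u).$$
The next lemma is a simple case of the modification theory in \cite{Do}.

\begin{lemma}\label{lem:Siegel}
Let $G'\subset\operatorname{Aut}^0(B)$ be a connected transitive Lie subgroup. In a suitable realization, $G'$ contains the groups $\tau_s$ and $\delta_sk_s$, where $k_s$ is a one-parameter group which fixes $o$ and commutes with all $\tau_{s'}$ and $\delta_{s'}$.
\end{lemma}

\begin{proof}
By the Levi and Iwasawa decompositions, $G'=\Sigma'K$ with $\Sigma'$ connected solvable and $K$ compact. As $K$ fixes a point, $\Sigma'$ is transitive. The identity component of its Zariski closure is $\Sigma\rtimes K'$, with $\Sigma$ split solvable and $K'$ a compact torus. Let $o$ be fixed by $K'$; then $\Sigma$ is transitive. The torus $K'$ preserves $\mathfrak c$, $j$ and the finite set of roots, so it fixes $j\nu$ and $\nu$. A linear Lie algebra has the same derived algebra as its algebraic hull, so $\nu\in\mathfrak s'$. By transitivity, $\mathfrak s'$ also contains an element of $j\nu+\mathfrak k'$.
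\end{proof}

For $\varphi=0$, the weights $0$ and $\frac12$ in the next lemma are familiar from the theory of homogeneous K\"ahler manifolds \cite{GPV}.

\begin{lemma}\label{lem:matrix}
Let $b$ be a symmetric bilinear form on a Hermitian vector space, and define $\beta\ge0$ by $\la\beta U,U'\ra=\sum b(U,e_\alpha)\overline{b(U',e_\alpha)}$. Suppose that endomorphisms $P,\varphi$ satisfy
\begin{equation}\label{eq:matrix}
[P,\varphi]=\varphi,\qquad P+P^*-[P,P^*]=\beta,\qquad b(P^*\cdot,\cdot)+b(\cdot,P^*\cdot)=b-b(\varphi\,\cdot,\cdot).
\end{equation}
Then $P$ preserves $\ker b$ and $(\ker b)^\perp$, and $P+P^*$ is the orthogonal projection onto $(\ker b)^\perp$.
\end{lemma}

\begin{proof}
If $Pv=av$ and $|v|=1$, then $2\re a=\la\beta v,v\ra+|P^*v|^2-|a|^2\ge0$. The third equation shows that $b(\varphi\,\cdot,\cdot)$ is symmetric and that $P^*$ preserves $\ker b$. Let $v\in\ker b$ be a unit vector with $P^*v=\bar av$. Then
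$$0=2\re a+(|Pv|^2-|a|^2),$$
and both terms are nonnegative. So $\re a=0$ and $Pv=av$. Repeating this on $\ker b\cap v^\perp$, we see that $P$ preserves both subspaces and is skew-Hermitian on $\ker b$.

Compressing $\varphi$ to $(\ker b)^\perp$, we may assume that $b$ is nondegenerate, on a space of dimension $k$. The first equation shows that $\varphi$ is nilpotent and $\tr(P\varphi)=0$. By the third, $P^*-\frac12(1-\varphi)$ is skew for $b$, while $\varphi$ is symmetric for $b$. Hence $\tr P^*=k/2$ and $\tr(P^*\varphi)=0$. The first two equations then give
$$\tr\beta=k,\qquad\tr(\beta\varphi)=2\tr(P^*\varphi)=0,\qquad\tr(\beta P^*)=|P|^2+\tr (P^{*})^2 .$$
The inner product of the third equation with $b$ is $2\tr(\beta P^*)=\tr\beta-\tr(\beta\varphi)=k$. So $|P+P^*|^2=k=\tr(P+P^*)$, and $|P+P^*-1|^2=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:criterion}}]
Clearly (a) implies (c), and (b) implies (a) by Proposition \ref{prop:parallel}. We prove that (c) implies (b) by induction on $n$. We may assume $T\ne0$ and $\rho\ne0$. By Proposition \ref{prop:parallel}, it suffices to show that $T(Y,\cdot)=0$ for $Y\perp\ker\rho$. If $\lambda>0$, this is Proposition \ref{prop:flag}.

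Let $\lambda=0$, and apply Lemma \ref{lem:Siegel} to the image of $G$. The groups $\tau_s$ and $\delta_sk_s$ generate a copy of the affine group of the line. It acts simply transitively on the half-plane $\{(\zeta z_0,0):y=\operatorname{Im}\zeta>0\}\subset B$.

This action lifts to $E\to B$, preserving all the data. To see this, consider the image of $\mathfrak g$ in the infinitesimal automorphisms of $E\to B$. The elements acting trivially on $B$ are parallel skew-Hermitian endomorphisms, and $G$ acts on them isometrically. So the adjoint action of a lift of the generator of $\delta_sk_s$ has imaginary spectrum on them. Hence the generator of $\tau_s$, an eigenvector with nonzero real eigenvalue, lifts to an eigenvector.

On the half-plane put $e=2\sqrt{-1}\,y\,\partial_\zeta$. This field is invariant, $\nabla_{\bar e}e=e$, and $[e,\bar e]=\bar e-e$. In an invariant unitary frame of $E$ we have $\nabla_{\bar e}=\bar e+P$ and $\nabla_e=e-P^*$ with $P$ constant. Thus
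$$R^E(e,\bar e)=[P,P^*]-P-P^*.$$
The holomorphicity of $\varphi$, together with \eqref{eq:curvE} and \eqref{eq:Cod}, gives \eqref{eq:matrix} for $b=b_e$ and $\varphi=\varphi_e$. So the eigenvalues of $P$ have real part $0$ on $\ker b_e$ and $\frac12$ on $(\ker b_e)^\perp$.

An invariant frame of $T^{1,0}B$ along the half-plane is obtained by multiplying the coordinate frame by $y^{P_B}$. Here $P_B$ is the sum of $\operatorname{diag}(1,\frac12)$ and the generator of $dk_s$, which commutes with it and has imaginary spectrum. In this frame $\nabla_{\bar e}=\bar e+P_B$, and the eigenvalues of $P_B$ have real part $1$ or $\frac12$.

An invariant holomorphic bilinear map adds these eigenvalues. Therefore, at $o$, we have $T|_{\Lambda^2E^\perp}=0$, and each $\varphi_X$ vanishes on $(\ker b_e)^\perp$ and maps $\ker b_e$ into $(\ker b_e)^\perp$. But $\varphi_X$ preserves $\ker b_e$, since $b_e(\varphi_X\cdot,\cdot)$ is symmetric. So $\varphi_X=0$. By homogeneity $T(E^\perp,\cdot)=0$ everywhere.
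\end{proof}

\section{Trace free Ambrose-Singer connections}

We call $M=G/H$ \emph{Chern unimodular} if $\tr\nabla y=0$ for every invariant vector field $y$. One can then integrate by parts pointwise with invariant tensors. Parts (1) and (2) of the next lemma are analogues of results proved in \cite{LR} for compact manifolds.

\begin{lemma}\label{lem:parts}
Let $M$ be Chern unimodular.
\begin{enumerate}
\item $T$ is a Lie bracket on $V$.
\item An invariant holomorphic form which is a cocycle of this Lie algebra is closed.
\item If $\gamma$ is a closed invariant $2$-form and $\gamma(w,\bar w)\ge0$ for all $w\in W$, then $\gamma(w,\bar w)=0$ for all $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be an invariant tensor. Let $\Psi$ be a linear combination of permutations and contractions of its $(1,0)$-derivative, and suppose that $\Psi$ is holomorphic. Then $|\Psi|^2=\sum\la\nabla_{e_i}\Phi,\Psi'(e_i)\ra$ for an invariant holomorphic tensor $\Psi'$. This is the divergence of $\sum\la\Phi,\Psi'(e_i)\ra e_i$, so $\Psi=0$.

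Applied to \eqref{eq:B1}, this gives (1). If $\Phi$ is an invariant holomorphic form, the skew-symmetrization of $\nabla\Phi$ differs from $d\Phi$ by a Lie algebra coboundary. So it is holomorphic and hence zero, which gives (2). Taking for $\Phi$ the trace of $T$, and tracing \eqref{eq:B1}, we also get $\sum_k\nabla_kT^k_{ij}=0$.

For (3) put $w_{ij}=T(e_i,e_j)$. By \eqref{eq:d},
$$\sum\gamma(w_{ij},\bar w_{ij})=\sum\big\{2(\nabla_{\bar e_i}\gamma)(\bar e_j,w_{ij})+(\nabla_{w_{ij}}\gamma)(\bar e_i,\bar e_j)\big\}.$$
Both terms on the right are divergences, since $\bar\partial T=0$ and $\sum_k\nabla_kT^k_{ij}=0$. The $w_{ij}$ span $W$, so (3) follows.
\end{proof}

\begin{lemma}\label{lem:leaves}
Let $M$ be Chern unimodular and let $E$ be an ideal foliation. If $E$ has a closed invariant transverse volume form, then its leaves are Chern unimodular. If $E$ is holomorphic, then $\tr_E(\rho-\rho_E)=|h|^2$, and the leaves are Chern unimodular exactly when $h=0$.
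\end{lemma}

\begin{proof}
For an invariant field $y$ tangent to the leaves, the divergence along the leaves is minus the normal trace of $\nabla y$. As $E$ is an ideal, this trace is the logarithmic Lie derivative of the transverse volume. This proves the first assertion. If $E$ is holomorphic, the same formula says that an invariant $U\in E$ has divergence $-h(U)$ along the leaves. Taking $U$ dual to $h$ and using \eqref{eq:u} gives the rest.
\end{proof}

\begin{lemma}\label{lem:form}
If $M=L\times N$ splits and is not Chern flat, then there is an invariant subbundle $E$, possibly zero, such that $\rho-\rho_E$ is a nonzero semi-definite $(1,1)$-form.
\end{lemma}

\begin{proof}
Compose the projection to $N$ with the fibration of Theorem \ref{thm:DN}. Bounded holomorphic functions are constant on the fibers of this map, so it is equivariant. If its base is not a point, let $E$ be the vertical bundle. Then $\rho-\rho_E$ is minus the pullback of the Bergman metric. Otherwise $N$ is the product of a flat factor and a flag manifold, and $\rho\ge0$.
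\end{proof}

\begin{proposition}\label{prop:base}
Let $M$ be Chern unimodular. If every closed invariant semi-definite $(1,1)$-form on $M$ is zero, then $\rho(W,\cdot)=0$.
\end{proposition}

\begin{proof}
Let $F_0$ be the largest ideal of $V$ that is parallel and flat. It is invariant and holomorphic, so $\mathfrak d$ acts by derivations on $V_p/F_{0,p}$. Characteristic ideals of this Lie algebra therefore give invariant holomorphic subbundles of $V$. By Lemma \ref{lem:neg} and the hypothesis,
\begin{equation}\label{eq:max}
\parbox{0.8\textwidth}{a holomorphic ideal foliation $F\supset F_0$ with flat leaves and $T(F,F)\subset F_0$ is equal to $F_0$.}
\end{equation}
Let $\cN\supset F_0$ be the preimage of the nilradical of $V/F_0$.

\emph{Step 1: $\cN$ is a foliation with Chern unimodular leaves.} Derivations map the radical into the nilradical, and a Levi factor into the derived algebra. So a linear form $\alpha$ vanishing on $W+\cN$ extends to an invariant holomorphic form. It is closed by Lemma \ref{lem:parts}, and the hypothesis applied to $\alpha\wedge\bar\alpha$ gives $\alpha=0$. Hence $V=W+\cN$, and the reductive algebra $V/\cN$ is semisimple. A complex volume form on $V/\cN$ is a cocycle annihilated by $\mathfrak d$, so it extends to a closed invariant holomorphic form. Its kernel $\cN$ is a foliation to which Lemma \ref{lem:leaves} applies. Note also that $\rho=\rho_{\cN}$.

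\emph{Step 2: $\cN/F_0$ is abelian.} Put $W'=T(\cN,\cN)$. Let $\mathcal Z$ be the preimage of the center of $\cN/F_0$, and put $F=\mathcal Z\cap(W'+F_0)$. We work on a leaf of $\cN$, with its own Chern connection and curvature $R'$. Since $R'(F_0,\cdot)=0$, equation \eqref{eq:B2} gives $R'(W',\cdot)\mathcal Z=0$. By \eqref{eq:Gauss}, $\rho_F(w,\bar w)=-|\II'_w|^2$ for $w\in W'$, where $\II'$ is the second fundamental form of $F$ in the leaf. By Lemma \ref{lem:parts}(3), $F$ is parallel along $W'$. By \eqref{eq:Bo}, $T$ is parallel along $F_0$, and hence so is $F$. Thus $F$ is a foliation with flat leaves, and $F=F_0$ by \eqref{eq:max}. A nonzero ideal of a nilpotent Lie algebra meets the center, so $W'\subset F_0$.

\emph{Step 3: $\cN/F_0$ is central.} Put $F=T(V,\cN)+F_0$, and let $\II$ be the second fundamental form of $\cN$. For $U,U'\in\cN$ let $q(U,U')$ denote either $R(U,\bar Z)U'$ or $\II_UU'$. In both cases $q$ is symmetric, vanishes on $F_0\times\cN$, and satisfies
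$$q(T(X,U),U')=q(U,T(X,U'))\qquad(X\in V).$$
In the first case this is \eqref{eq:B2}. In the second it is \eqref{eq:B1} for $X,U,U'$, taken modulo $\cN$. So every $T(X,\cdot)$ is symmetric for $q$. Commutators of such operators are skew, so $T(w,\cdot)$ is both symmetric and skew for $w\in W$. As $V=W+\cN$, we get $q(F,\cN)=0$.

Hence $\cN$ is parallel along $F$, and its curvature vanishes in these directions. By Weyl's theorem, $\cN/F_0$ is the direct sum of $F/F_0$ and the center of $V/F_0$. The projection onto $F/F_0$ is invariant and holomorphic, so it is parallel along $F$ by \eqref{eq:Bo}. Thus $F$ is a foliation with flat leaves, and $F=F_0$ by \eqref{eq:max}.

Now \eqref{eq:B2} gives $R(W,\cdot)\cN=0$. So $\rho(w,\bar Y)=\rho_\cN(w,\bar Y)=-\la\II_w,\II_Y\ra$ for $w\in W$. Lemma \ref{lem:parts}(3) gives $\II_w=0$, and the proposition follows.
\end{proof}

\begin{theorem}\label{thm:unimod}
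If $M$ is Chern unimodular, then $M$ splits.
\end{theorem}

\begin{proof}
We use induction on $n$. By Theorem \ref{thm:criterion} it suffices to prove $\rho(W,\cdot)=0$. Among the foliations which contain $W$ and have Chern unimodular leaves, choose one, $\cK$, of least rank.

We first observe: \emph{if a closed invariant $2$-form on $M$ restricts to a semi-definite $(1,1)$-form on the leaves of $\cK$, then this restriction is zero.} Indeed, the kernel of the restriction contains $W$ by Lemma \ref{lem:parts}(3). Inside each leaf it is a foliation with a closed invariant transverse volume form. By Lemma \ref{lem:leaves} and minimality, it equals $\cK$.

If $\cK=V$, we conclude by Proposition \ref{prop:base}. Otherwise the universal covers of the leaves split by induction. The observation, applied to the form $\rho_\cK-\rho_E$ given by Lemma \ref{lem:form}, shows that the leaves are Chern flat.

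Let $\cW\subset\cK$ be the holomorphic foliation generated by $W$ under Lie brackets of vector fields. By \eqref{eq:Gauss}, $\rho_\cW\le0$ on the leaves of $\cK$, so it vanishes there. Lemma \ref{lem:leaves}, applied inside a leaf of $\cK$, now shows that the leaves of $\cW$ are Chern unimodular. So $\cK=\cW$ is holomorphic. Lemma \ref{lem:leaves}, applied in $M$, gives $h=0$ for $\cK$. By \eqref{eq:u} and Lemma \ref{lem:neg}(1), $\rho(\cK,\cdot)=\rho_\cK(\cK,\cdot)=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}(i)}]
The universal cover is homogeneous under the transvection group $G$ of $D$, and $G$-invariant tensors are $D$-parallel. For an invariant field $y$ we get
$$\tr\nabla y=\sum g(S_{\varepsilon_a}y,\varepsilon_a)=-g\Big(y,\sum S_{\varepsilon_a}\varepsilon_a\Big)=0 .$$
So Theorem \ref{thm:unimod} applies.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:compact}}]
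A split manifold is Chern K\"ahler-like. For the converse, note that in the compact case the holomorphic isometry group of the universal cover is transitive and contains a lattice. So in all cases we may take $G$ unimodular. Invariant fields $Y$ then preserve the volume, that is,
$$\tr\nabla Y+\eta(Y)=0,\qquad\eta(Y)=\tr T(Y,\cdot).$$
As $\eta$ is holomorphic, its dual field has $\tr\nabla Y=0$. Hence $|\eta|^2=0$, the space is Chern unimodular, and Theorem \ref{thm:unimod} applies.

If $H$ is trivial, each $\rho_E$ is the differential of an invariant $1$-form. Its trace is then a divergence and vanishes. By Lemma \ref{lem:form} the metric is Chern flat.
\end{proof}

\section{Dimensions two and three}

\begin{lemma}\label{lem:alpha}
Let $\alpha\ne0$ be a closed invariant holomorphic $1$-form with $\alpha\circ T=0$. Then $\nabla\alpha=0$. If moreover $n\le3$ and $T$ vanishes on $\Lambda^2\ker\alpha$, then $\rho(W,\cdot)=0$.
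\end{lemma}

\begin{proof}
Let $\alpha=\la\cdot,X\ra$. Then $\nabla_YX=0$ for $Y\in V$. The tensor $\nabla\alpha$ is symmetric and $|X|$ is constant, so $\nabla_{\bar X}X=0$. Thus $[X,\bar X]=0$, and $X$ generates entire curves with bounded derivative. By \eqref{eq:Bo}, $\rho(X,\bar X)=-|\nabla\alpha|^2$. So $\nabla\alpha=0$ by Lemma \ref{lem:curves}.

For the second assertion, $W$ is the image of the endomorphism $\Phi=T(X,\cdot)$ of $E=\ker\alpha$. Along the entire curves $V$ is flat and $\Phi$ is parallel. By \eqref{eq:d}, $(\nabla_X\rho)(Y,\bar Z)=-\rho(\Phi Y,\bar Z)$. Hence the Hermitian forms
$$\rho_\zeta(Y,\bar Z)=\rho\big(e^{-\zeta\Phi}Y,\overline{e^{-\zeta\Phi}Z}\big),\qquad\zeta\in\C,$$
on $E_p$ are uniformly bounded. It suffices to show that they are constant in $\zeta$. If $\rho|_E$ is semi-definite, this follows from Liouville's theorem for subharmonic functions.

Otherwise the leaves of $E$ are K\"ahler surfaces with indefinite Ricci form. Boundedness of $\det\rho_\zeta$ gives $\tr\Phi=0$. By Lemma \ref{lem:top}, the positive eigenline of the Ricci tensor is tangent to rational curves with trivial normal bundle in the leaf. The holomorphic endomorphism $\Phi$ must preserve this line, and boundedness forces its eigenvalue to be zero. So $\Phi$ is nilpotent, and $\rho_\zeta$ is a bounded polynomial.
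\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}(ii)}]
We pass to the universal cover and verify $\rho(W,\cdot)=0$. We may assume $T\ne0$ and $\rho\ne0$. Then there is no invariant holomorphic volume form.

If $n=2$, then $T(X,Y)=\eta(X)Y-\eta(Y)X$ with $\eta$ invariant and holomorphic. So $d\eta=0$, and Lemma \ref{lem:alpha} applies.

Let $n=3$. Some element of $\mathfrak d$ has nonzero trace. Its semisimple part is a derivation of $T$, with eigenvectors $v_i$ and eigenvalues $a_i$, where $a_1+a_2+a_3\ne0$. There are three possibilities.
\begin{itemize}
\item No $a_i$ vanishes. Then $(V_p,T)$ is the Heisenberg algebra.
\item Only $a_1$ vanishes. Then $v_2,v_3$ span an abelian ideal, and $(V_p,T)$ is a solvable Lie algebra.
\item $a_1=a_2=0$. Then $v_1,v_2$ span a subalgebra and $\C v_3$ is an ideal. Either $(V_p,T)$ is a solvable Lie algebra, or $\C v_3=T(W,W)$ and the quotient by it is the nonabelian Lie algebra of dimension two.
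\end{itemize}
A nonzero root of a solvable Lie algebra vanishes on the derived algebra and is annihilated by all derivations. So either $(V_p,T)$ is the Heisenberg algebra, or there is an invariant holomorphic $1$-form $\alpha\ne0$ with $\alpha\circ T=0$.

In the Heisenberg case $W$ is a central holomorphic foliation by curves. In adapted coordinates $(w,t^1,t^2)$, equation \eqref{eq:B1} says that $T(\partial_{t^1},\partial_{t^2})$ is parallel along the leaves. So the leaves are flat. Since $T$ identifies $\det(V/W)$ with $W$, we have $\rho=2\rho_W$, and Lemma \ref{lem:neg}(1) applies.

In the other case $\alpha\wedge d\alpha=0$, so $E=\ker\alpha\supset W$ is a holomorphic foliation with $\rho=\rho_E$. If its leaves are Ricci flat, Lemma \ref{lem:neg}(1) applies again. Otherwise the leaves are K\"ahler, by the case $n=2$. Then $T(Z,Y)=\alpha(Z)\Phi Y$ for $Y\in E$, where $\Phi\neq0$ is an invariant holomorphic endomorphism of $E$. If $d\alpha=0$, we use Lemma \ref{lem:alpha}.

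Suppose $d\alpha\ne0$. Write locally $\alpha=f\,dt$, and put $\gamma=d\log f|_E\ne0$. This is a closed invariant holomorphic form on each leaf, so it is parallel there by Lemma \ref{lem:alpha}. The leaves are therefore covered by $\C\times N^1$, where $N^1$ is a non-flat curve tangent to $\ker\gamma$. The off-diagonal parts of $\Phi$ are holomorphic sections of constant length of non-flat line bundles, so they vanish. Hence $\Phi$ is parallel on the leaves, and \eqref{eq:B1} reduces to $\gamma(Y)\Phi Y'=\gamma(Y')\Phi Y$. It follows that $W$ is the line tangent to the factor $\C$. It is trivialized by $\gamma$, so $\rho_W=0$. By Lemma \ref{lem:neg}(2), $W$ is parallel and flat, and so $\rho(W,\cdot)=0$.
\end{proof}

The examples in the appendix leave the following question, which we have not been able to answer.

\begin{question}\label{q}
Does a simply-connected homogeneous Chern K\"ahler-like manifold split whenever its torsion satisfies the Jacobi identity?
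\end{question}

\section{Appendix: Homogeneous examples that do not split}

We prove Theorem \ref{thm:example}. Let $\mathcal P_k$ be the space of binary forms of degree $k$ in $x,y$, with an $SU(2)$-invariant Hermitian norm. Put $m=n-2\ge2$ and
$$M=\{(\ell,f)\in\mathcal P_1\times\mathcal P_m:\ f(-\ell_2,\ell_1)=1\},\qquad\ell=\ell_1x+\ell_2y .$$
This is an affine bundle over $\C^2\setminus\{0\}$, so it is a simply-connected complex manifold of dimension $n$. Define a holomorphic $1$-form $\theta$ with values in $\mathcal P_{2m}$, and a Hermitian form $g$, by
$$\theta=\ell^{m-1}(\ell\,df-f\,d\ell),\qquad g=|\theta|^2 .$$
The excluded value $m=1$ would give the group $SL_2(\C)$.

\smallskip
{\bf Claim 1:} $g$ is a homogeneous Hermitian metric.

Suppose that $\theta(\dot\ell,\dot f)=0$. Since $\ell$ does not divide $f$, we have $(\dot\ell,\dot f)=c(\ell,f)$. This vector is tangent to $M$ only if $(m+1)c=0$. So $\theta$ is injective, and by dimension it identifies $T^{1,0}M$ with the subbundle $\ell^{m-1}\mathcal P_{m+1}$ of the trivial bundle $\mathcal P_{2m}$. The form $\theta$ is equivariant under $SU(2)$, and it is invariant under
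$$(\ell,f)\mapsto(c\ell,c^{-m}f),\quad c\in\C^*,\qquad\text{and}\qquad(\ell,f)\mapsto(\ell,f+\ell q),\quad q\in\mathcal P_{m-1}.$$
Together these maps generate a transitive group. \qed

\smallskip
{\bf Claim 2:} $T$ is holomorphic and $\rho=-n(n-3)\,\partial\bar\partial\log|\ell|^2\ne0$.

The Chern connection is the orthogonal projection of the trivial connection. So $\theta\circ T$ is the projection of
$$d\theta=(m+1)\,\ell^{m-1}\,d\ell\wedge df$$
to $\ell^{m-1}\mathcal P_{m+1}$. But $d\theta$ already takes its values there. Hence $\theta\circ T=d\theta$, and $T$ is holomorphic.

The Gram determinant of the holomorphic frame $\ell^{m-1}x^iy^{m+1-i}$ is an $SU(2)$-invariant homogeneous function of $\ell$. So it is a constant multiple of $|\ell|^{2(m-1)(m+2)}$, which gives the formula for $\rho$. \qed

\smallskip
{\bf Claim 3:} $T$ is surjective and is not a Lie bracket.

At the point $(x,y^m)$ the tangent space is spanned by $X=(y,0)$, $Y=(x,-my^m)$ and $Z_q=(0,xq)$, $q\in\mathcal P_{m-1}$. On the pairs $(X,Y)$, $(X,Z_q)$, $(Y,Z_q)$ the form $d\ell\wedge df$ takes the values $-my^{m+1}$, $xyq$, $x^2q$. These span $\mathcal P_{m+1}$, so $T$ is surjective. For $Z=Z_{y^{m-1}}$, the identity $\theta\circ T=d\theta$ gives
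$$T(X,Y)=m(m+1)X,\qquad T(X,Z)=-Y,\qquad T(Y,Z)=(m+1)Z .$$
Therefore $\mathfrak S\,T(T(X,Y),Z)=(1-m^2)Y\ne0$. \qed

\smallskip
On a split manifold the image of $T$ lies in $\ker\rho$. So $M$ does not split, and Theorem \ref{thm:example} is proved.

\end{document}
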